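\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

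\title[Nodal corners of elastic waves and rigid polyhedra]{On nodal corners of elastic waves and the recovery of a rigid polyhedron by a single far-field measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the map which assigns to a rigid obstacle $D\subset\R^3$ and an incident elastic wave the far-field pattern of the scattered wave. We prove that one far-field pattern determines $D$ among all polyhedral obstacles. The obstacles may be non-convex and may have several components, and the frequency and the nonzero incident wave are arbitrary. The result holds for every admissible Poisson ratio other than $-1/4$. Its acoustic counterpart rests on a pointwise reflection principle, which is not available for time-harmonic elastic waves at a rigid wall. We use a local geometric property instead: a flat piece of the nodal set of an elastic wave cannot have a corner cut out by rigid or nodal faces. The proof combines a strong unique continuation theorem at polyhedral vertices with a dimension reduction along two different edges.

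\medskip
\noindent{\bf AMS Class (2020):} 35R30, 74J25 (primary); 35B60, 35J57, 74J20 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

We begin with the scattering of an elastic wave by a rigid body. Let $\R^3$ be filled with an isotropic medium of unit density, whose Lam\'e constants satisfy $\mu>0$ and $3\lambda+2\mu>0$. For a frequency $\omega>0$, set
\begin{equation}\label{eq:const}
\cL=\Delta+c\,\nabla\nabla\cdot{},\qquad c=\frac{\lambda+\mu}{\mu},\qquad k^2=\frac{\omega^2}{\mu},\qquad \kappa=1+\frac2c\in(1,7).
\end{equation}
The Poisson ratio is $(3-\kappa)/4$. An incident wave $\bu^i$ is an entire solution of $\cL\bu^i+k^2\bu^i=0$. In the presence of a rigid obstacle $D$, the total field $\bu=\bu^i+\bu^{\rm sc}$ has locally finite energy and satisfies
\begin{equation}\label{eq:scat}
\cL\bu+k^2\bu=0\ \text{ in }\R^3\setminus\overline D,\qquad \bu=0\ \text{ on }\partial D,
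\end{equation}
and $\bu^{\rm sc}$ obeys the Kupradze radiation condition. We write $\bu^\infty(\hat\bx)$, $\hat\bx\in\mathbb S^2$, for the sum of the compressional and shear far-field patterns. It is real analytic, and by Rellich's lemma it determines $\bu^{\rm sc}$ near infinity \cite{HH,Kup}. The inverse problem is to recover $D$ from $\bu^\infty$. Plane waves from all directions suffice \cite{HH}, and fewer waves suffice under a priori size restrictions \cite{GM}. The question studied here is whether one wave suffices when $D$ is a polyhedron.

For sound-soft polyhedra and an acoustic plane wave, the answer has been known for two decades \cite{CY,AR,LZ}. Two different obstacles with the same data force one of the total fields to vanish on a flat piece of surface. Odd reflection produces further nodal pieces, until one of them reaches infinity, where the plane wave does not vanish. Elschner and Yamamoto \cite{EY} extended this argument to the elastic boundary conditions of the third and fourth kind, which admit a pointwise reflection. A rigid wall converts compressional and shear waves into each other, and it admits no such reflection. In the plane, Elschner and Hu \cite{EH} found a non-local reflection formula and proved that one plane wave determines a connected rigid polygon. Diao, Liu and Wang \cite{DLW} recovered admissible polygons from a few measurements by a local analysis at intersecting line segments, and Hu, Rana and Vashisth \cite{HRV} recently treated traction-free polygons with one wave. These results are two-dimensional. In three dimensions, the convex case with a plane wave needs no reflection, because a nodal piece then continues directly to infinity. As far as we know, the problem for general rigid polyhedra has remained open.

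We deduce uniqueness from a local property at corners, as in the work of Diao, Liu and Sun \cite{DLS} on a different problem, the elastic transmission problem for penetrable media (see also \cite{BL,KSS}). They localize an overdetermined system at a corner and test it against the static solutions $e^{-\tau\sqrt z}(1,\ii)^\top$, $z=x_1+\ii x_2$, of \cite{BL}. As $\tau\to\infty$, only the leading behaviour at the corner survives. Along an edge in $\R^3$, they separate the two transversal components of the field from the axial one. They conclude that the field vanishes at the corner, which gives uniqueness for convex media if the total field is assumed to vanish nowhere. On a rigid obstacle the field vanishes in any case. We therefore have to study a leading term of arbitrary order, and to show that this order is finite.

\subsection{Mathematical setup and summary of the main findings}

Write $\bx=r\hat\bx$ with $r=|\bx|$, and let $B_h$ be the ball of radius $h$ about the origin.

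\begin{defn}\label{def:poly}
A \emph{polyhedral cone} is a set $K=\{r\hat\bx:r>0,\ \hat\bx\in\Sigma\}$, where $\Sigma\subset\mathbb S^2$ is a domain bounded by a Jordan curve made of finitely many great-circle arcs. A \emph{polyhedral obstacle} is a bounded, possibly empty, set $D=\operatorname{int}\overline D$ whose boundary is a finite union of planar polygons, such that $\R^3\setminus\overline D$ is connected and coincides near each $\bx\in\partial D$ with $\bx+K$ for some polyhedral cone $K$.
\end{defn}

Half-spaces and wedges are polyhedral cones. Every Lipschitz polyhedron with connected exterior is a polyhedral obstacle, whatever the number and the topology of its components.

\begin{defn}\label{def:nodal}
Let $K$ be a polyhedral cone or $K=\R^3$. A \emph{local solution} is a field $\bu\in H^1(K\cap B_h)^3$ with
\[
\cL\bu+k^2\bu=0\ \text{ in }K\cap B_h,\qquad \bu=0\ \text{ on }\partial K\cap B_h.
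\]
A \emph{nodal sector} of $\bu$ is a relatively open planar sector $F\subset K$, with vertex $0$ and opening in $(0,\pi)$, such that $\bu=0$ on $F\cap B_h$. It is a \emph{nodal corner} if each of its two bounding open rays either lies on $\partial K$, or lies in $K$ and bounds a second nodal sector which is not coplanar with $F$.
\end{defn}

We have two main findings, both for $\kappa\ne4$, that is, for $3\lambda+\mu\neq0$. The first is that \emph{a nonzero local solution has no nodal corner} (Theorem~\ref{thm:local}). This property is specific to elasticity: the Helmholtz solution $\sin x_1\sin x_2\sin x_3$ has many such corners. The second is that \emph{a rigid polyhedral obstacle is determined by the far-field pattern of any one nonzero incident wave} (Theorem~\ref{thm:main}). The excluded value is the Poisson ratio $-1/4$. There the static form of the local statement is false (Remark~\ref{rem:four}), and we leave the inverse problem undecided.

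The method is as follows. We test the equation against the powers $r^{-s}$ with a complex parameter $s$. These resemble the test functions of \cite{DLS}, whose Mellin transforms in $\tau$ are powers of $z$. The first pole in $s$ gives a homogeneous static solution which inherits all nodal sectors. A Phragm\'en--Lindel\"of argument shows that there must be a pole. Next we reduce the dimension along each of the two rays of a nodal corner. The transversal part of a harmonic potential solves a closed problem in the angular variable, and this problem has only finitely many modes. We then show that this cannot happen about two different axes at once.

Several of the tools are classical. The Mellin analysis is that of Kondrat'ev \cite{Kon,KMR}, and corner expansions of arbitrary order were applied to acoustic scattering in \cite{EH18}. The use of the Phragm\'en--Lindel\"of principle follows Agmon and Nirenberg \cite{AN}. The potential is the Papkovich--Neuber vector, which was used for wedge problems in \cite{Uf}, and the static reflection formula \eqref{eq:refl} is a variant of Duffin's \cite{Du}.

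Section~\ref{sec:2} constructs the leading term at a vertex. Section~\ref{sec:3} excludes nodal corners, and Section~\ref{sec:4} treats the inverse problem.

\section{Leading terms of elastic waves near polyhedral corners}\label{sec:2}

Let $K$ be a polyhedral cone with cross-section $\Sigma$. Define
\[
\cA(s):H^1_0(\Sigma)^3\to H^{-1}(\Sigma)^3,\qquad \cA(s)\phi=r^{2-s}\cL(r^s\phi),\qquad s\in\C.
\]
This is a quadratic polynomial in $s$. Its part of second order on $\Sigma$ is strongly elliptic and independent of $s$, so $\cA(s)$ is Fredholm of index zero. We need to invert it on rays close to the real axis, where it need not be coercive.

For $\tau>0$ let $\|\bv\|_{1,\tau}^2=\|\nabla\bv\|_{L^2}^2+\tau^2\|\bv\|_{L^2}^2$ on $H_0^1$, and let $\|\cdot\|_{-1,\tau}$ be the dual norm. Let $\cL_s$ be the operator in $\bx'=(x_1,x_2)$ obtained from $\cL$ by replacing $\partial_3$ with $s$.

\begin{lem}\label{lem:model}
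Let $W$ be $\R^2$ or an open sector of opening in $(0,2\pi)$. For every $\varepsilon>0$ there is $C$ such that
\begin{equation}\label{eq:model}
\|\bv\|_{1,|s|}\le C\|\cL_s\bv\|_{-1,|s|},\qquad \bv\in H^1_0(W)^3,\quad |\Im s|\ge\varepsilon|s|>0.
\end{equation}
\end{lem}

\begin{proof}
A dilation of $W$ by $a>0$ transforms $\cL_s$ into $a^{-2}\cL_{as}$. By scaling and compactness it therefore suffices to show that $\cL_s:H_0^1(W)^3\to H^{-1}(W)^3$ is invertible for each $s\notin\R$.

If $W=\R^2$, this follows from the Fourier transform, since the symbol has determinant $(1+c)(s^2-|\xi|^2)^3$.

Let $W=\{x_2>0\}$, and take the Fourier transform in $x_1$, with dual variable $\xi$. After rescaling $x_2$, the pair $(\xi,s)$ lies in the compact set where $\xi^2+|s|^2=1$ and $|\Im s|\ge\varepsilon|s|$. It is enough to invert the resulting ordinary differential operator from $H^1_0(\R_+)^3$ to $H^{-1}(\R_+)^3$ at each point of this set. There $\xi^2-s^2=\gamma^2$ with $\Re\gamma>0$. So the operator is invertible on the whole line, and its decaying null solutions on $\R_+$ form a three-dimensional space. It remains to check that such a solution with $\bv(0)=0$ is zero. The function $p=\ii\xi v_1+v_2'+sv_3$ satisfies $p''=\gamma^2p$, so $p=p_0e^{-\gamma x_2}$. From $v_2''-\gamma^2v_2=-cp'$ we get $v_2=-\frac c2p_0x_2e^{-\gamma x_2}$. Thus $p_0=v_2'(0)=-\frac c2p_0$, and $p=0$. Then $\bv''=\gamma^2\bv$, and $\bv=0$.

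For a general sector, choose a finite smooth partition of unity on $\overline W$. Let one member have compact support. Let the others be homogeneous of degree zero for large $|\bx'|$, and be supported where $W$ coincides with a plane or a half-plane. G{\aa}rding's inequality and the two cases above give, for fixed $s\notin\R$,
\[
\|\bv\|_{H^1}\le C\|\cL_s\bv\|_{H^{-1}}+C\big\|(1+|\bx'|)^{-1}\bv\big\|_{L^2}.
\]
The last term is compact on $H_0^1(W)^3$, so $\cL_s$ is semi-Fredholm for $s\notin\R$. The operators $-\cL_{\pm\ii}$ are coercive. Hence $\cL_s$ is Fredholm of index zero on $\C\setminus\R$, and by the analytic Fredholm theorem it is invertible outside a discrete subset. This subset is invariant under $s\mapsto as$ for all $a>0$. It is therefore empty.
\end{proof}

In the rest of this section, $\|\cdot\|$ denotes the norm of $L^2(\Sigma)^3$ or the operator norm on this space.

\begin{lem}\label{lem:rays}
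For every $\varepsilon>0$ there are $C,R$ such that $\cA(s)$ is invertible and $\|\cA(s)^{-1}\|\le C|s|^{-2}$ whenever $|\Im s|\ge\varepsilon|s|$ and $|s|\ge R$.
\end{lem}

\begin{proof}
Rotate a given point of $\overline\Sigma$ to $(0,0,1)$, and use the coordinates $\mathbf y=\bx'/x_3$. Great circles become lines, so near $\mathbf y=0$ the set $\Sigma$ coincides with a set $W$ as in Lemma~\ref{lem:model}. The operator $\cA(s)-\cL_s$ has total order two in $(\partial_{\mathbf y},s)$. Its coefficients are smooth, and those of top order vanish at $\mathbf y=0$. Thus, for $\phi$ supported in $\{|\mathbf y|<\delta\}$ and $|s|\ge1$,
\[
\|(\cA(s)-\cL_s)\phi\|_{-1,|s|}\le C(\delta+|s|^{-1})\|\phi\|_{1,|s|}.
\]
For small $\delta$ and large $|s|$, \eqref{eq:model} gives $\|\phi\|_{1,|s|}\le C\|\cA(s)\phi\|_{-1,|s|}$ for these $\phi$. A finite partition of unity extends the estimate to all $\phi\in H_0^1(\Sigma)^3$, since the commutators contribute $O(|s|^{-1})\|\phi\|_{1,|s|}$. As the index is zero, $\cA(s)$ is invertible. The bound follows from $|s|\|\phi\|\le\|\phi\|_{1,|s|}$ and its dual inequality.
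\end{proof}

Near the real axis a very rough bound is enough.

\begin{lem}\label{lem:lines}
The inverse $\cA(s)^{-1}$ is meromorphic on $\C$. There is $\beta\in\R$ such that $\|\cA(s)^{-1}\|\le Ce^{|s|^7}$ whenever $\Re s\in\beta+2\mathbb Z$.
\end{lem}

\begin{proof}
Fix $s_0$ with $\cA(s_0)$ invertible, and write $\cA(s_0)^{-1}\cA(s)=I+T(s)$ on $H_0^1(\Sigma)^3$. The coefficients of the quadratic polynomial $T(s)$ factor through the embedding $H_0^1(\Sigma)\subset L^2(\Sigma)$, whose singular values are $O(j^{-1/2})$. They therefore lie in the Schatten class of order three. Let $d(s)=\det_3(I+T(s))$. By Carleman's inequality \cite[Section XI.9]{DS}, both $d(s)$ and $d(s)(I+T(s))^{-1}$ are entire and bounded by $Ce^{C|s|^6}$. Also $d(s_0)=1$.

Let $s_j$ be the zeros of $d$ with $|s_j|>1$. By Hadamard's factorization and minimum modulus theorems \cite[Chapter VIII]{Ti}, we have $\sum|s_j|^{-7}<\infty$, and $|d(s)|\ge e^{-|s|^{13/2}}$ for large $s$ outside the discs $|s-s_j|\le|s_j|^{-7}$. After finitely many discs are discarded, the sum of the diameters is less than one. We can thus choose $\beta$ so that the lines $\Re s\in\beta+2\mathbb Z$ avoid the remaining discs and all zeros of $d$.
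\end{proof}

A \emph{static profile} in $K$ is a nonzero field $\bU=r^\Lambda\phi(\hat\bx)$ with $\Re\Lambda\ge-1/2$ and $\phi\in H^1_0(\Sigma)^3$, such that $\cL\bU=0$ in $K$. For $K=\R^3$ we take $\Sigma=\mathbb S^2$. Nodal sectors and nodal corners of $\bU$ are defined as in Definition~\ref{def:nodal}.

\begin{thm}\label{thm:profile}
For every local solution $\bu\not\equiv0$ there is a static profile in $K$ which vanishes on all nodal sectors of $\bu$.
\end{thm}

\begin{proof}
If $K=\R^3$, take the first nonzero homogeneous term of the Taylor series of $\bu$. Otherwise we may assume $h=1$, after a dilation which changes only $k$. Let $\chi(r)$ be smooth, equal to $1$ for $r\le1/2$ and to $0$ for $r\ge3/4$. Put $\bv=\chi\bu$ and $\bg=r^2[\cL,\chi]\bu$, and let
\[
\widehat\bv(s)=\int_0^1r^{-s-1}\bv(r\,\cdot)\,{\rm d}r.
\]
Poincar\'e's inequality on $\Sigma$ gives $\int_0^1\|\bv(r\,\cdot)\|_{H^1(\Sigma)}^2{\rm d}r<\infty$. Hence $\widehat\bv$ is holomorphic for $\Re s<-1/2$, with values in $H_0^1(\Sigma)^3$, and it is bounded for $\Re s\le-1$. The field $\bg$ is square integrable and supported in $1/2\le r\le1$. Its transform is thus entire, and $2^{-s}\widehat\bg(s)$ is bounded for $\Re s\ge-1$. Since $r^2\cL=\cA(r\partial_r)$, integration by parts gives
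\begin{equation}\label{eq:rec}
\cA(s)\widehat\bv(s)=\widehat\bg(s)-k^2\,\widehat\bv(s-2).
\end{equation}
This identity continues $\widehat\bv$ meromorphically to $\C$.

\medskip
\noindent{\bf Part I.} We show that $\widehat\bv$ has a pole. Suppose that it is entire, and put $\bw(s)=2^{-s}\widehat\bv(s)$. Then $\bw$ is bounded on the strip $-3\le\Re s\le-1$, and
\begin{equation}\label{eq:step}
\|\bw(s)\|\le C\|\cA(s)^{-1}\|\,\big(1+\|\bw(s-2)\|\big),\qquad \Re s\ge-1.
\end{equation}
Let $Z=\{|\arg s|<\pi/20\}$. If $s\notin Z$, $\Re s\ge-1$ and $|\Im s|$ is large, Lemma~\ref{lem:rays} turns \eqref{eq:step} into $\|\bw(s)\|\le\frac12(1+\|\bw(s-2)\|)$. The same holds at $s-2,s-4,\dots$ until the strip is reached. The remaining part of $\{\Re s\ge-1\}\setminus Z$ is compact. So $\bw$ is bounded on $\{\Re s\ge-1\}\setminus Z$.

If $s\in\overline Z$ and $\Re s\in\beta+2\mathbb Z$, we apply \eqref{eq:step} at most $|s|+2$ times. Lemma~\ref{lem:lines} then gives $\|\bw(s)\|\le\exp(C(1+|s|)^8)$. On $\overline Z$ we have $\Re (s^9)\ge\cos(9\pi/20)|s|^9$. Apply the maximum principle to $e^{-\delta s^9}\bw(s)$ on the triangles cut from $Z$ by these vertical lines. Letting first the triangles grow and then $\delta\downarrow0$, we find that $\bw$ is bounded for $\Re s\ge-1$.

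It follows that the entire function
\[
\bw_0(s)=\bw(s)-\int_{1/2}^1(2r)^{-s}\bv(r\,\cdot)\,\frac{{\rm d}r}r
\]
is bounded for $\Re s\ge-1$. For $\Re s\le-1$ it equals $\int_0^{1/2}(2r)^{-s}\bv(r\,\cdot)\,{\rm d}r/r$, which is bounded and tends to zero as $s\to-\infty$. By Liouville's theorem, $\bw_0=0$. The Mellin transform is injective, so $\bu=0$ for $r<1/2$. By analyticity $\bu\equiv0$, a contradiction.

\medskip
\noindent{\bf Part II.} All poles satisfy $\Re s\ge-1/2$, so there is a pole $\Lambda$ such that $\Lambda-2$ is not a pole. Let $\phi\ne0$ be the most singular Laurent coefficient of $\widehat\bv$ at $\Lambda$. By \eqref{eq:rec}, $\cA(\Lambda)\phi=0$, so $r^\Lambda\phi$ is a static profile. If $F$ is a nodal sector of $\bu$, the trace of $\widehat\bv(s)$ on the arc $F\cap\mathbb S^2$ vanishes for $\Re s<-1/2$. By analytic continuation, so does the trace of $\phi$.
\end{proof}

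\begin{rem}
If $\|\bu\|_{L^2(K\cap B_r)}=O(r^N)$ for all $N$, then $\widehat\bv$ is entire. Part I thus proves strong unique continuation at every point of a rigid polyhedral boundary, including edges and vertices. No restriction on $\kappa$ was used.
\end{rem}

\section{Absence of nodal corners of elastic waves}\label{sec:3}

Let $\bU$ be a static profile of degree $\Lambda$. It is real analytic in $K$. It also extends analytically across any flat piece of boundary on which it vanishes \cite{MN}. Put
\[
p=\nabla\cdot\bU,\qquad \bB=\bU+\frac{p\,\bx}{\kappa-1}.
\]

\begin{lem}\label{lem:B}
The field $\bB$ is harmonic and homogeneous of degree $\Lambda$, and
\begin{equation}\label{eq:UB}
\bU=\bB-\frac{(\nabla\cdot\bB)\,\bx}{\Lambda+\kappa+1}.
\end{equation}
If $\bU$ vanishes on an open piece of a plane through $0$ with unit normal $\nu$, then on that piece
\begin{equation}\label{eq:bc}
\kappa\bB=\bx\,\partial_\nu(\nu\cdot\bB).
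\end{equation}
\end{lem}

\begin{proof}
We have $\Delta\bU=-c\nabla p$, $\Delta p=0$ and $2/(\kappa-1)=c$, so $\Delta\bB=0$. Euler's identity gives $(\kappa-1)\nabla\cdot\bB=(\Lambda+\kappa+1)p$, which proves \eqref{eq:UB}. On the plane the tangential derivatives of $\bU$ vanish, so $p=\partial_\nu(\nu\cdot\bU)$. Hence $\partial_\nu(\nu\cdot\bB)=\kappa p/(\kappa-1)$, while $\bB=p\bx/(\kappa-1)$.
\end{proof}

Now let $F$ be a nodal corner of $\bU$, and let $\ell$ be one of its rays. Choose cylindrical coordinates $(\rho,\theta,x_3)$ in which $\ell$ is the positive $x_3$-axis and $F\subset\{\theta=0\}$. In a thin cone $\{\rho<\delta x_3\}$, one of the following holds.

\begin{itemize}
\item[(A)] $\bU$ is, or extends to, an analytic solution on the whole thin cone. It vanishes on the half-planes $\theta=0$ and $\theta=\alpha$, where $\sin\alpha\ne0$.
\item[(B)] $\bU$ is a solution in a wedge $\theta_1<\theta<\theta_3$. It vanishes on three half-planes with angles $\theta_1<\theta_2=0<\theta_3$, no two of which are coplanar. We then put $\alpha=\theta_3$.
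\end{itemize}
Indeed, if $\ell\subset K$ we have (A) by definition. If $\ell\subset\partial K$, then near $\ell$ the cone $K$ is a wedge of opening less than $2\pi$, with $F$ in its interior. This gives three half-planes on which $\bU$ vanishes. If two of them are coplanar, they bound a half-space inside the wedge. Then $\bU$ extends analytically across its boundary, and (A) holds. Otherwise (B) holds.

The next lemma is the dimension reduction. Write $\nu_\theta=(-\sin\theta,\cos\theta,0)^\top$.

\begin{lem}\label{lem:edge}
There are a finite, possibly empty, set $S\subset(1,\infty)$, signs $\epsilon_m$ and functions $f_m(\rho,x_3)\not\equiv0$ such that near $\ell$
\begin{equation}\label{eq:modes}
\nu_0\cdot\bB=\sum_{m\in S}f_m\sin m\theta,\qquad
\nu_\alpha\cdot\bB=\sum_{m\in S}\epsilon_mf_m\sin m(\theta-\alpha).
\end{equation}
Every $m\in S$ satisfies
\begin{equation}\label{eq:res}
\kappa\,|\sin m\alpha|=m\,|\sin\alpha|.
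\end{equation}
\end{lem}

\begin{proof}
Let $\bb=(B_1,B_2)^\top$. For each half-plane $\theta=\theta_j$ listed in (A) or (B), define
\[
N_j=\begin{pmatrix}\cos\theta_j\\ \sin\theta_j\end{pmatrix}\begin{pmatrix}-\sin\theta_j&\cos\theta_j\end{pmatrix},\qquad\text{so that } N_j^2=0.
\]
The first two components of \eqref{eq:bc} read
\begin{equation}\label{eq:bc2}
(\kappa-N_j\partial_\theta)\bb=0\quad\text{at }\theta=\theta_j.
\end{equation}
The field $(\kappa-N_j\partial_\theta)\bb$ is harmonic, because $\partial_\theta$ commutes with $\Delta$. It is therefore odd about $\theta=\theta_j$. We first decompose $\bb$ into modes $\bb_m$ with $\partial_\theta^2\bb_m=-m^2\bb_m$, each of which satisfies \eqref{eq:bc2}.

\medskip
\noindent{\bf Case (A).} Use the Fourier series in $\theta$, with $m=0,1,2,\dots$. Each mode of an odd function is odd, so each $\bb_m$ satisfies \eqref{eq:bc2}.

\medskip
\noindent{\bf Case (B).} Let $R_j$ denote composition with $\theta\mapsto2\theta_j-\theta$. Oddness means that $(\kappa+N_j\partial_\theta)R_j\bb=-(\kappa-N_j\partial_\theta)\bb$. Since $N_j^2=0$, we get
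\begin{equation}\label{eq:refl}
R_j\bb=-(I-N_j\mathsf D)\bb,\qquad \mathsf D=\frac2\kappa\,\partial_\theta.
\end{equation}
Used alternately for $j=1$ and $j=3$, this formula continues $\bb$ analytically to all $\theta\in\R$, for $0<\rho<\delta x_3$. All three identities \eqref{eq:refl} persist. We have $R_1R_2R_3=R_3R_2R_1$, and each $R_j$ anticommutes with $\mathsf D$. Therefore
\[
(I-N_1\mathsf D)(I+N_2\mathsf D)(I-N_3\mathsf D)\bb=(I-N_3\mathsf D)(I+N_2\mathsf D)(I-N_1\mathsf D)\bb,
\]
that is,
\begin{equation}\label{eq:triple}
(N_1N_2N_3-N_3N_2N_1)\mathsf D^3\bb=\big([N_1,N_2]+[N_2,N_3]+[N_3,N_1]\big)\mathsf D^2\bb.
\end{equation}
Let
\[
\sigma=\operatorname{tr}(N_1N_2N_3)=\sin(\theta_2-\theta_1)\sin(\theta_3-\theta_2)\sin(\theta_1-\theta_3)\ne0.
\]
The adjugate of $N_1N_2N_3$ is $-N_3N_2N_1$, so the matrix on the left of \eqref{eq:triple} is $\sigma I$. Next, $2N_j=P_j-J$, where $J$ is the rotation by $\pi/2$ and $P_j$ is the reflection in the line of angle $\theta_j+\pi/4$. The commutators with $J$ cancel in the cyclic sum, and $[P_i,P_j]=2\sin(2\theta_i-2\theta_j)J$. So the matrix on the right is $2\sigma J$. Thus \eqref{eq:triple} becomes
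\[
\partial_\theta^2(\partial_\theta-\kappa J)\bb=0.
\]
Consequently $\bb=\bb_\kappa+\ba_0+\theta\ba_1$, where $\partial_\theta^2\bb_\kappa=-\kappa^2\bb_\kappa$ and $\ba_0,\ba_1$ are independent of $\theta$. By oddness, the trigonometric part and the affine part satisfy \eqref{eq:bc2} separately. For the affine part this says $\kappa(\ba_0+\theta_j\ba_1)=N_j\ba_1$. Hence $\kappa(\theta_2-\theta_1)\ba_1=(N_2-N_1)\ba_1$. The matrix $N_2-N_1$ has norm $|\sin(\theta_2-\theta_1)|<\kappa(\theta_2-\theta_1)$. So $\ba_1=\ba_0=0$, and only the mode $m=\kappa$ is present.

\medskip
In both cases, \eqref{eq:bc2} shows that $\nu_0\cdot\bb_m$ vanishes at $\theta=0$ and that $\nu_\alpha\cdot\bb_m$ vanishes at $\theta=\alpha$. Since $\nu_0$ and $\nu_\alpha$ are independent, there is no mode $m=0$. For $m>0$ write $\nu_0\cdot\bb_m=f\sin m\theta$ and $\nu_\alpha\cdot\bb_m=g\sin m(\theta-\alpha)$. The remaining components of \eqref{eq:bc2} are
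\[
\kappa g\sin m\alpha=mf\sin\alpha,\qquad \kappa f\sin m\alpha=mg\sin\alpha.
\]
If $\bb_m\not\equiv0$, these give \eqref{eq:res} and $g=\epsilon_mf$, with $\epsilon_m=\kappa\sin m\alpha/(m\sin\alpha)$. Finally, \eqref{eq:res} excludes $m=1$ and implies $m\le\kappa/|\sin\alpha|$.
\end{proof}

We now use both rays of the corner.

\begin{lem}\label{lem:polynomial}
Let $\bU$ be a static profile with a nodal corner $F$, and let $\bn$ be a unit normal to $F$. Then $H=\bn\cdot\bB\not\equiv0$, and $\bU$ is a homogeneous polynomial which vanishes on three planes with linearly independent normals.
\end{lem}

\begin{proof}
Let $\Pi$ be the plane of $F$, and let $\ell_1,\ell_2$ be its rays. Apply Lemma~\ref{lem:edge} to each ray, with $\nu_0=\bn$. If $H\equiv0$, both sets $S$ are empty. Then $\bB$ is parallel to both $\ell_1$ and $\ell_2$ throughout the connected set $K$. So $\bB=0$, and $\bU=0$ by \eqref{eq:UB}, which is excluded.

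Let $\vartheta$ be the polar angle measured from $\ell_1$. Each term $f_m\sin m\theta$ is obtained from $H$ by applying a polynomial in $\partial_\theta^2$, so it is harmonic and homogeneous. Hence $f_m=r^\Lambda g_m(\vartheta)$, where $g_m$ solves the associated Legendre equation and thus continues analytically to $0<\vartheta<\pi$. So \eqref{eq:modes} continues $H$ from a neighbourhood of $F$ to the half-space $\{\bx\cdot\bn>0\}$, and analytically across every point of $\Pi\setminus\R\ell_1$. The same holds for $\ell_2$, and the two continuations agree in the half-space.

The lines $\R\ell_1$ and $\R\ell_2$ meet only at $0$. Thus $H$ is analytic up to the connected set $\Pi\setminus\{0\}$. It vanishes there, because it vanishes on $F$. Its odd extension is harmonic in $\R^3\setminus\{0\}$ and is $O(r^{-1/2})$ near $0$. The singularity is removable, so $H$ is a homogeneous polynomial.

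In particular $H$ is $2\pi$-periodic about each ray, so all modes $m$ are integers. Applying polynomials in $\partial_\theta$ to $H$, we see that $f_m\sin m\theta$ and $f_m\cos m\theta$ are polynomials in $\bx$. By \eqref{eq:modes}, the components of $\bB$ orthogonal to $\ell_1$ are polynomials, and so are those orthogonal to $\ell_2$. Hence $\bB$ and $\bU$ are polynomials. Finally, $\bU$ vanishes on $\Pi$ and on a further plane through each ray. These three planes meet only at $0$.
\end{proof}

Equation \eqref{eq:res} does have integer solutions for special angles; for instance $m=2$ when $|\cos\alpha|=1/\kappa$. The following arithmetic lemma limits their number.

\begin{lem}\label{lem:arith}
Let $\sin\alpha\neq0$. Two integers $2\le m<m'$ cannot both satisfy \eqref{eq:res} if
\begin{itemize}
\item[(a)] $\alpha\in\pi\mathbb Q$, or
\item[(b)] $\kappa$ is a squarefree integer and $m'\le\kappa$.
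\end{itemize}
\end{lem}

\begin{proof}
Suppose that both do. For a prime $q$, let $v$ denote an extension of the $q$-adic valuation to the algebraic numbers, with $v(q)=1$.

(a) We have $m'/m=\pm\sin m'\alpha/\sin m\alpha$. Each of $2\sin m\alpha$ and $2\sin m'\alpha$ is a root of unity times $1-\zeta$, for some root of unity $\zeta\ne1$. For such $\zeta$ one has $0\le v(1-\zeta)\le1/(q-1)$; see \cite[Chapters 1 and 2]{Wa}. Hence $|v(m'/m)|\le1/(q-1)$ for every prime $q$, which forces $m'=2m$. Then $|\cos m\alpha|=1$ and $\sin m\alpha=0$, contrary to \eqref{eq:res}.

(b) Let $\xi=2\cos\alpha$. The quotient $\sin m\alpha/\sin\alpha$ is a monic polynomial in $\xi$ of degree $m-1$ with integer coefficients. It equals $\pm m/\kappa\notin\mathbb Z$. So $\xi$ is algebraic but is not an algebraic integer, and we can choose $q$ and $v$ with $v(\xi)<0$. Then $(m-1)v(\xi)=v(m)-v(\kappa)$. The right side is a negative integer and $v(\kappa)\le1$, so it equals $-1$. In the same way $(m'-1)v(\xi)=-1$, which contradicts $m<m'$.
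\end{proof}

\begin{lem}\label{lem:three}
Let $\kappa\ne4$. A homogeneous polynomial solution of $\cL\bU=0$ which vanishes on three planes through $0$ with linearly independent normals is zero.
\end{lem}

\begin{proof}
Suppose that $\bU\ne0$. We may take it to be real, and its degree satisfies $\Lambda\ge3$. Among the three dihedral angles there are two which are both in $\pi\mathbb Q$ or both outside it. Name the planes $\Pi,\Pi_1,\Pi_2$ so that these two angles occur along the lines $\Pi\cap\Pi_j=\R\mathbf e_j$, $j=1,2$. The sector spanned by $\mathbf e_1,\mathbf e_2$ is a nodal corner in $K=\R^3$. Let $\bn$ be a unit normal to $\Pi$. By Lemma~\ref{lem:polynomial}, $H=\bn\cdot\bB\not\equiv0$.

\medskip
\noindent{\bf Part I.} We show that $H$ has only one mode about each of the two lines. If both angles are in $\pi\mathbb Q$, this is Lemma~\ref{lem:arith}(a). Suppose that neither is. Put
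\[
G=\bx\cdot\bU,\qquad \boldsymbol\Phi=(\kappa-\Lambda)\bU+\nabla G.
\]
Then $\Delta G=2p-c(\Lambda-1)p=c(\kappa-\Lambda)p$. It follows that
\[
\Delta\boldsymbol\Phi=0,\qquad \bx\cdot\boldsymbol\Phi=(\kappa+1)G.
\]
On each of the three planes $\bU$ and $G$ vanish, so $\boldsymbol\Phi=\nabla G$ is normal to that plane. Thus the harmonic polynomial $\mathbf e_j\cdot\boldsymbol\Phi$ vanishes on $\Pi$ and on $\Pi_j$. By odd reflection it vanishes on a dense family of planes through $\R\mathbf e_j$, so it is zero. Hence $\boldsymbol\Phi=\psi\bn$ with $\psi$ harmonic.

Since $\bn$ is not normal to $\Pi_1$, we have $\psi=0$ and $\nabla G=0$ on $\Pi_1$. The identity $(\bx\cdot\bn)\psi=(\kappa+1)G$ then gives $\nabla\psi=0$ on $\Pi_1$. So $\psi\equiv0$, $G\equiv0$ and $(\kappa-\Lambda)\bU=0$. Therefore $\kappa=\Lambda$. As $\kappa<7$ and $\kappa\ne4$, we get $\kappa\in\{3,5,6\}$. All modes of $H$ are at most $\Lambda$, so Lemma~\ref{lem:arith}(b) applies.

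\medskip
\noindent{\bf Part II.} Let $m_j\ge2$ be the mode of $H$ about $\R\mathbf e_j$. In coordinates adapted to this line, $H$ is a multiple of the solid harmonic
\[
\Im\big((x_1+\ii x_2)^{m_j}\big)\;r^{\Lambda-m_j}\,C^{(m_j+1/2)}_{\Lambda-m_j}(x_3/r).
\]
The zeros of the Gegenbauer polynomial are simple, symmetric and contained in $(-1,1)$. So the zero set of $H$ consists of $m_j$ planes through the line, $\lfloor(\Lambda-m_j)/2\rfloor$ circular cones about it, and the plane $\mathbf e_j^\perp$ if $\Lambda-m_j$ is odd. A circular cone is an irreducible quadric with a unique axis. Comparing the descriptions for $j=1$ and $j=2$, we see that there are no cones. Thus $\Lambda\le m_j+1$. Of the planes in the first description, only $\Pi$ and $\mathbf e_1^\perp$ can contain $\mathbf e_2$. Hence $m_2=2$ and $\Lambda=3$.

Now $\bU=y_1y_2y_3\,\ba$, where $y_1,y_2,y_3$ are independent linear forms and $0\ne\ba\in\R^3$. From $c\nabla p=-\Delta\bU$ we see that $\nabla p$ is parallel to $\ba$. The harmonic quadratic form $p$ thus depends on one variable, so $p=0$. But
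\[
p=y_1(\ba)\,y_2y_3+y_2(\ba)\,y_1y_3+y_3(\ba)\,y_1y_2.
\]
So $\ba=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:local}
Let $\kappa\ne4$. A local solution which has a nodal corner vanishes identically.
\end{thm}

\begin{proof}
Otherwise Theorem~\ref{thm:profile} gives a static profile with the same nodal corner. This contradicts Lemmas~\ref{lem:polynomial} and~\ref{lem:three}.
\end{proof}

\begin{rem}\label{rem:four}
The proof is valid for every $k\in\C$, including $k=0$. In this generality the condition $\kappa\ne4$ is necessary. Let $z=x_1+\ii x_2$ and
\[
f=(x_3+x_1)\Big(\big(x_3-\tfrac12x_1\big)^2-\tfrac34x_2^2\Big)=x_3^3-\tfrac34x_3|z|^2+\tfrac14\Re (z^3).
\]
The field $\bU=f\,(-x_2,x_1,0)^\top$ vanishes on three planes with independent normals. One computes $\cL\bU=\frac14(2-3c)\nabla\Im (z^3)$, which is zero exactly when $\kappa=4$.
\end{rem}

\section{Unique recovery results for rigid polyhedral obstacles}\label{sec:4}

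Since Theorem~\ref{thm:local} is local, the way in which the fields are generated plays no role. We first prove uniqueness in a form which reflects this.

\begin{prop}\label{prop:global}
Let $\kappa\neq4$, and let $D_1,D_2$ be polyhedral obstacles. Let $\Omega\supset\overline D_1\cup\overline D_2$ be an open set such that both sets $\Omega_j=\Omega\setminus\overline D_j$ are connected. For $j=1,2$, let $\bu_j\not\equiv0$ solve $\cL\bu_j+k^2\bu_j=0$ in $\Omega_j$, be of class $H^1$ up to $\partial D_j$, and vanish on $\partial D_j$. If $\bu_1=\bu_2$ on a nonempty open subset of $\Omega_1\cap\Omega_2$, then $D_1=D_2$.
\end{prop}

\begin{proof}
By analyticity, $\bu_1=\bu_2$ on some component $E$ of $\Omega_1\cap\Omega_2$. If $\partial E\cap\Omega_j=\emptyset$, then $E=\Omega_j$ by connectedness. So if $D_1\ne D_2$, we may assume that
\[
\Gamma=\partial E\cap\Omega_1\neq\emptyset.
\]
This set is a relatively closed subset of $\partial D_2\cap\Omega_1$. It is also relatively open. Indeed, let $B\subset\Omega_1$ be a small ball about a point of $\Gamma$. Then $B\cap\Omega_2$ is a truncated polyhedral cone. It is connected and meets $E$, so it lies in $E$, and $B\cap\partial D_2\subset\Gamma$. The same observation shows that $\bu_1=0$ on $\Gamma$.

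By a face of $D_2$ we mean a component of the set of points near which $\partial D_2$ is a plane. Choose a face $P$ which meets $\Gamma$, and a component $Q$ of $P\cap\Omega_1$ which meets $\Gamma$. Then $Q\subset\Gamma$. The set $Q$ is bounded and open in its plane, and its boundary consists of finitely many segments and points. Place the origin at a vertex of the convex hull of $\overline Q$.

For small $h$, the sets $\Omega_1$, $\Omega_2$ and $Q$ coincide in $B_h$ with cones. The cone $K$ of $\Omega_1$ is a polyhedral cone or $\R^3$, and $\bu_1$ is a local solution in $K\cap B_h$. By the choice of the origin, each component of $Q\cap B_h$ has the form $F\cap B_h$, where $F$ is a sector of opening less than $\pi$. Fix one of them. Then $F$ is a nodal sector of $\bu_1$.

Let $\ell$ be a ray of $F$ which does not lie on $\partial K$. Then $\ell\subset K$, and $\ell\cap B_h\subset\Gamma$. The points of $\ell\cap B_h$ are on the boundary of $Q$ and lie in $\Omega_1$, so they are not in $P$. Thus $\ell$ runs along an edge of $D_2$, where $F$ meets a second face at an angle in $(0,2\pi)\setminus\{\pi\}$. A thin sector of that face adjacent to $\ell$ lies in $K$. Its part in $B_h$ lies in $\Gamma$, because $\Gamma$ is open and closed in $\partial D_2\cap\Omega_1$. It is therefore a second nodal sector, and it is not coplanar with $F$.

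Hence $F$ is a nodal corner. By Theorem~\ref{thm:local}, $\bu_1$ vanishes near the origin, and so in all of $\Omega_1$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Assume that $\mu>0$, $3\lambda+2\mu>0$ and $3\lambda+\mu\ne0$. Let $\omega>0$, and let $\bu^i\not\equiv0$ be an incident wave. Let $D_1,D_2\subset\R^3$ be rigid polyhedral obstacles, with far-field patterns $\bu_1^\infty,\bu_2^\infty$ for the problem \eqref{eq:scat}. If $\bu_1^\infty=\bu_2^\infty$ on a nonempty open subset of $\mathbb S^2$, then $D_1=D_2$.
\end{thm}

\begin{proof}
By analyticity and Rellich's lemma, the total fields agree outside a large ball. Neither of them is identically zero, since otherwise $\bu^i$ would be an entire radiating solution and hence zero. Now apply Proposition~\ref{prop:global} with $\Omega=\R^3$.
\end{proof}

The same argument applies to a single measurement on the surface of a bounded body.

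\begin{cor}
Let $\kappa\neq4$. Let $\Omega$ be a bounded Lipschitz domain, and let $D_1,D_2\Subset\Omega$ be polyhedral obstacles with $\Omega\setminus\overline D_j$ connected. Let $\bu_j\in H^1(\Omega\setminus\overline D_j)^3$ be nonzero solutions of $\cL\bu_j+k^2\bu_j=0$ which vanish on $\partial D_j$. If $\bu_1$ and $\bu_2$ have the same displacement and traction on a nonempty open part of $\partial\Omega$, then $D_1=D_2$.
\end{cor}

\begin{proof}
Extend $\bu_1-\bu_2$ by zero across that part of the boundary. The extension solves the equation in a small ball, so it is analytic and vanishes there. Proposition~\ref{prop:global} applies.
\end{proof}

\begin{rem}
Taking $D_2=\emptyset$ in Theorem~\ref{thm:main} shows that a nonempty rigid polyhedral obstacle scatters every nonzero incident wave. Both statements fail in acoustics for general incident waves: the wave $\sin x_1\sin x_2\sin x_3$ is not scattered by any of the sound-soft cubes $(0,N\pi)^3$, $N\in\mathbb N$. Our argument does not cover traction-free obstacles, for which rigid motions are admissible leading terms at every corner.
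\end{rem}

\end{document}
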